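\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\miso}{\mathfrak m_{\mathrm{iso}}}
\newcommand{\mcap}[1]{\mathfrak m^{(#1)}_{\mathrm{iso}}}
\newcommand{\capa}{\mathfrak c}
\newcommand{\dd}{\,\mathrm d}

\title{A variational proof of the equivalence of the isocapacitary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L.~Benatti's theorem that all the isocapacitary masses agree with G.~Huisken's isoperimetric mass. A single maximization problem replaces the weak mean curvature flow behind the known proof, and no $p$-harmonic function is needed.
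\end{abstract}
\maketitle

\noindent MSC (2020): 53C21, 53E10, 49Q20, 31C15.

\smallskip
\noindent\underline{\smash{Keywords}}: isoperimetric mass, $p$-capacity, Hawking mass, inverse mean curvature flow.

\section{Introduction}

Let $(M,g)$ be a complete noncompact Riemannian $3$-manifold. A bounded set in $M$ can be assigned a radius through its volume, its perimeter, or one of its capacities. These radii agree for Euclidean balls, and the following masses record how they differ for large sets.

\begin{definition}[Isoperimetric and isocapacitary masses]
For $p\in[1,3)$ and $\Omega\Subset M$, let
\[
\capa_p(\partial\Omega)=\inf\Big\{\frac1{4\pi}\Big(\frac{p-1}{3-p}\Big)^{p-1}\int_{M\smallsetminus\Omega}|\nabla\varphi|^p \ :\ \varphi\in C_c^\infty(M),\ \varphi\ge1\text{ on }\Omega\Big\},
\]
where $0^0=1$. Define the radii $v(\Omega)$, $r(\Omega)$ and $r_p(\Omega)$ by
\[
|\Omega|=\frac{4\pi}3v(\Omega)^3,\qquad |\partial\Omega|=4\pi r(\Omega)^2,\qquad \capa_p(\partial\Omega)=r_p(\Omega)^{3-p},
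\]
and set
\begin{equation}\label{eq:def}
\miso(\Omega)=Q\big(v(\Omega),r(\Omega)\big),\qquad
\mcap p(\Omega)=\frac1p\,Q\big(v(\Omega),r_p(\Omega)\big),\qquad
Q(v,s)=\frac{2(v^3-s^3)}{3s^2},
\end{equation}
with $Q(v,0)=+\infty$. The \emph{isoperimetric mass} $\miso$ and the \emph{iso-$p$-capacitary mass} $\mcap p$ are the suprema of $\limsup_j\miso(\Omega_j)$ and of $\limsup_j\mcap p(\Omega_j)$ over all exhaustions $(\Omega_j)$ of $M$ by bounded sets.
\end{definition}

These are the usual definitions, written in terms of radii. For $\miso$ one may use smooth sets or sets of finite perimeter, by approximation. The function $Q$ increases in $v$, decreases in $s$, and satisfies
\begin{equation}\label{eq:Q}
Q\big(R+\alpha+o(1),\,R+\beta+o(1)\big)\to2(\alpha-\beta)\qquad\text{as }R\to+\infty.
\end{equation}

The mass $\miso$ is due to G.~Huisken \cite{Hui06}, the case $p=2$ to J.~L.~Jauregui \cite{Jau23}, and the whole family to L.~Benatti, M.~Fogagnolo and L.~Mazzieri \cite{BFM23}. In asymptotically flat manifolds with nonnegative scalar curvature, they were identified with the ADM mass in \cite{JL19,CESY21,BFM25,Jau23,BFM23}. L.~Benatti \cite{Ben25} then showed that they coincide even when there is no chart at infinity.

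\begin{center}
\fbox{\parbox{.82\textwidth}{\centering\itshape From now on, $(M,g)$ is a smooth Riemannian $3$-manifold that is connected, orientable, complete and noncompact, with one end and with compact, possibly empty, boundary.}}
\end{center}

The purpose of this note is a simpler proof of that result.

\begin{theorem}[{\cite[Theorem 1.2]{Ben25}}]\label{thm:main}
Let $(M,g)$ have nonnegative scalar curvature. Assume that $\partial M$ is minimal, that $M$ contains no other compact minimal surface, and that for some $C_I>0$
\begin{equation}\label{eq:iso}
|\partial E|^3\ge C_I|E|^2\qquad\text{for all }E\Subset M.
\end{equation}
Then $\mcap p=\miso$ for every $p\in[1,3)$.
\end{theorem}

We do not count $\partial M$ in $|\partial\Omega|$.\footnote{The other convention gives the same theorem. We apply \eqref{eq:iso} only to sets away from $\partial M$, and by \eqref{eq:isoN} below, adding a constant to $|\partial\Omega_j|$ changes $\miso(\Omega_j)$ by $o(1)$.} Note that \eqref{eq:iso} bounds from below the volume of unit balls away from $\partial M$, so $M$ has infinite volume.

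In \cite{Ben25}, the inequality $\mcap p\le\miso$ comes from a symmetrization of the $p$-capacitary potential. The opposite one combines the weak inverse mean curvature flow (IMCF) with four further results. The main one is an adaptation of \cite[Theorem 17]{JL19}, in which J.~L.~Jauregui and D.~A.~Lee control $\miso$ by Hawking masses through a weak mean curvature flow that freezes small components. The recent paper \cite{BF26} relies on it too. The others are the asymptotic comparison \cite[Lemma 2.8]{BFM25}, the capacity inequalities of \cite{BM08,Xia16}, and the topological statement \cite[Lemma 2.11]{BFM25}, which rests on mean curvature flow with surgery.

We use none of these four results. Our only inputs are the weak IMCF \cite{HI01,Xu24} and the standard theory of sets of finite perimeter, both of which the known proof also needs. The main point is the following. If $0<m<\miso$, the functional
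\begin{equation}\label{eq:F}
\mathcal F(E)=|E|-\frac{|\partial E|^{3/2}}{6\sqrt\pi}-\frac m2|\partial E|
\end{equation}
is unbounded above. Its maximizer $E$ inside a large outward minimizing set has mean curvature $0\le H\le2/(r(E)+m)$. This bound is pointwise, so it holds on each component of $E$, and it forces the largest component to have Hawking mass at least $m-o(1)$.

Several ingredients have a history. Up to sign and lower order terms, $\mathcal F$ is the quantity that Huisken found to be monotone under mean curvature flow \cite[Proposition 15]{JL19}. Estimating the mean curvature of a constrained minimizer in order to prove an isoperimetric inequality is B.~Kleiner's method \cite{Kle92}. The Hawking mass of isoperimetric surfaces was studied by H.~Bray \cite{Bra97} and related to $\miso$ in \cite[Appendix C]{CESY21} and \cite{BF23}, for asymptotically flat metrics and, in \cite{BF23}, under a connectedness assumption. Maximizing $\mathcal F$ avoids both the existence and the connectedness of isoperimetric sets. Finally, the plan of passing from $\miso$ to $\mcap p$ through the Hawking mass is that of \cite{Ben25}.

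Section~\ref{sec:one} treats $p=1$. Section~\ref{sec:upper} proves $\mcap p\le\miso$, and Section~\ref{sec:lower} the opposite inequality. Theorem~\ref{thm:main} is the union of Propositions~\ref{prop:one}, \ref{prop:upper} and~\ref{prop:lower}. For $p>1$ we write
\[
a=\frac{3-p}{p-1},\qquad\text{so that}\qquad (a+1)(p-1)=2.
\]

\section{The endpoint \texorpdfstring{$p=1$}{p=1}}\label{sec:one}

This case is elementary, and the argument is essentially the one in \cite{Ben25}.

\begin{proposition}\label{prop:one}
We have $\mcap1=\miso$.
\end{proposition}

\begin{proof}
By the coarea formula, $r_1(\Omega)$ is the infimum of $r(E)$ over the smooth bounded open sets $E\supseteq\overline\Omega$. Since $Q$ is monotone and continuous, $\miso(\Omega)\le\mcap1(\Omega)$ for smooth $\Omega$, while $\mcap1(\Omega)\le\sup_{E}\miso(E)$ for every $\Omega$. Both inequalities between the masses follow, because bounded supersets of an exhaustion still exhaust $M$.
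\end{proof}

\section{The isoperimetric mass is an upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
If $M$ has infinite volume, then $\mcap p\le\miso$ for every $p\in(1,3)$.
\end{proposition}

We apply V.~Maz'ya's classical estimate of capacity by an isoperimetric function \cite[Section 2.2]{Maz11}, recalling its short proof.

\begin{proof}
We may assume $\miso<+\infty$ and fix a real number $m>\miso$. There is a compact set $K\supseteq\partial M$ with $v(K)>|m|$ such that $\miso(E)\le m$ for all smooth bounded $E\supseteq K$. Otherwise the sets violating this bound would provide an exhaustion. For such $E$, the radii $v=v(E)$ and $r=r(E)$ satisfy
\[
v^3\le r^3+\tfrac32mr^2\le\big(r+\tfrac m2\big)^3.
\]
Indeed, the last two terms differ by $\frac34m^2(r+\frac m6)$, and the first inequality gives $r\ge\max\{0,-\frac32m\}$. Hence $|\partial E|\ge I(|E|)$, where $I(\frac{4\pi}3s^3)=4\pi(s-\frac m2)^2$.

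Let $\Omega\supseteq K$ be bounded, let $\varphi$ be admissible for $\capa_p(\partial\Omega)$, and set $V(t)=|\{\varphi>t\}|$ and $q=p/(p-1)$. At each regular value $t\in(0,1)$, hence for almost every $t$, H\"older's inequality gives
\[
I(V(t))\le|\{\varphi=t\}|\le\Big(\int_{\{\varphi=t\}}|\nabla\varphi|^{p-1}\Big)^{1/p}\big(-V'(t)\big)^{1/q}.
\]
Divide by $I(V(t))$, integrate over $(0,1)$, and use H\"older's inequality again. As $V$ is nonincreasing and $V\ge|\Omega|$, we get
\[
1\le\Big(\int_{M\smallsetminus\Omega}|\nabla\varphi|^p\Big)^{1/p}\Big(\int_{|\Omega|}^{\infty}I(V)^{-q}\dd V\Big)^{1/q}.
\]
Take the infimum over $\varphi$ and now write $v=v(\Omega)$. Since $2q=a+3$ and $q/(a+1)=p/2$,
\[
r_p(\Omega)^{-a}\le a\int_v^\infty s^2\Big(s-\frac m2\Big)^{-2q}\dd s=v^{-a}\Big(1+\frac{apm}{2v}+O(v^{-2})\Big).
\]
Thus $r_p(\Omega)\ge v-pm/2+O(v^{-1})$. Along any exhaustion $v\to+\infty$, so \eqref{eq:def} and \eqref{eq:Q} give $\mcap p\le m$.
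\end{proof}

\section{The isoperimetric mass is a lower bound}\label{sec:lower}

The hypotheses of Theorem~\ref{thm:main} are in force throughout this section.

\begin{proposition}\label{prop:lower}
We have $\miso\le\mcap p$ for every $p\in(1,3)$.
\end{proposition}

As in \cite[Section 6]{HI01}, fill each component of $\partial M$ with a compact handlebody $W_i$ and extend the metric smoothly. This gives a complete manifold $N=M\cup W$ without boundary, where $W=\bigcup_iW_i$ may be empty. The scalar curvature $\mathrm{Sc}$ may be negative in $W$. We still have
\begin{equation}\label{eq:isoN}
|E|\le C|\partial E|^{3/2}\qquad\text{for all }E\Subset N.
\end{equation}
To see this, let $T=\{\operatorname{dist}(\cdot,W)<1\}$ and $w=|E\cap T|$. Cutting $E$ along a level set of the distance, chosen by the coarea formula, we get $|E|\le w+C(|\partial E|+w)^{3/2}$ from \eqref{eq:iso}. This proves \eqref{eq:isoN} if $|\partial E|\ge1$, and gives a uniform bound $|E|\le V_0$ otherwise. In the second case, the relative isoperimetric inequality in a fixed smooth domain containing $T$, of volume at least $2V_0$, yields $w\le C|\partial E|^{3/2}$, and \eqref{eq:isoN} follows again.

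We next recall some standard facts on the perimeter $P$; see \cite{Mag12}. Call a set $E$ \emph{regular} in an open set $U$, by default $U=N$, if each point of $U$ has a neighborhood $B$ and a constant $\Lambda$ such that
\[
P(E;B)\le P(G;B)+\Lambda|E\triangle G|\qquad\text{whenever }E\triangle G\Subset B.
\]
Smooth sets and complements of regular sets are regular. In dimension $3$, a regular set has an open representative with $C^{1,\alpha}$ boundary (\cite{Tam82}, \cite[Part III]{Mag12}), and we always use this one. By the first variation, its outward weak mean curvature $H$ is locally bounded, so the boundary is locally a $W^{2,2}$ graph by elliptic regularity. A bounded regular set has finitely many components, which are regular and have disjoint closures.

For a bounded regular set $E$, let
\[
P^*(E)=\inf\{|\partial G|:E\subseteq G\Subset N\},\qquad
\mu(E)=\sqrt{\frac{P^*(E)}{16\pi}}\Big(1-\frac1{16\pi}\int_{\partial E}H^2\Big).
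\]
The quantity $P^*$ is monotone under inclusion, and positive on nonempty sets by \eqref{eq:isoN}. We say that $E$ is \emph{outward minimizing} if $P^*(E)=|\partial E|$. In that case $H\ge0$ and $\mu(E)$ is the Hawking mass of $\partial E$. Moreover, the submodularity $P(G\cap E)+P(G\cup E)\le P(G)+P(E)$ then gives
\begin{equation}\label{eq:cut}
|\partial(G\cap E)|\le|\partial G|\qquad\text{for all }G\Subset N.
\end{equation}

The next statement collects what we need on the weak IMCF. It holds in any complete, connected, noncompact, orientable $3$-manifold $N$ without boundary that satisfies \eqref{eq:isoN}.

\begin{theorem}[\cite{HI01}, \cite{Xu24}]\label{thm:imcf}
Let $E_0\Subset N$ be a nonempty, connected, smooth open set. There is a locally Lipschitz function $u\colon N\to\mathbb R$, tending to $+\infty$ at infinity, such that $E_0=\{u<0\}$ and the sets $E_t=\{u<t\}$, $t>0$, have the following properties.
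\begin{enumerate}
\item $E_t$ is connected, regular and outward minimizing, and $|\partial E_t|=e^tP^*(E_0)$.
\item For almost every $t$, we have $H=|\nabla u|>0$ almost everywhere on $\partial E_t$.
\item The Geroch formula holds, with a locally integrable integrand:
\begin{equation}\label{eq:geroch}
\mu(E_t)\ge\mu(E_0)+\int_0^t\frac{|\partial E_s|^{1/2}}{(16\pi)^{3/2}}\Big(8\pi-4\pi\chi(\partial E_s)+\int_{\partial E_s}\mathrm{Sc}\Big)\dd s.
\end{equation}
\end{enumerate}
\end{theorem}

Existence is \cite[Theorem 1.2]{Xu24}. For (1) and (2), see \cite[Section 1, proof of Lemma 4.2, Lemma 5.1]{HI01}. Item (3) is \cite[Geroch Monotonicity Formula 5.8]{HI01} applied to the strictly minimizing hull of $E_0$. This hull has the same flow and has perimeter $P^*(E_0)$, and its Hawking mass is at least $\mu(E_0)$ by \cite[(1.15)]{HI01}.

We come to the main step, which takes the place of \cite[Theorem 17]{JL19}.

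\begin{lemma}\label{lem:key}
If $0\le m_0<\miso$, there is a bounded, connected, regular set $D\subset N$ with $\mu(D)>m_0$.
\end{lemma}

\begin{proof}
Fix $m\in(m_0,\miso)$ and write \eqref{eq:F} as $\mathcal F(E)=|E|-\phi(|\partial E|)$. Then
\[
\phi(4\pi r^2)=\frac{4\pi}3r^3+2\pi mr^2,\qquad \phi'(4\pi r^2)=\frac{r+m}2\ge\frac m2>0.
\]
For large $\Omega\Subset M$ we have $\mathcal F(\Omega\cup W)\ge\frac12(\miso(\Omega)-m)|\partial\Omega|$, so $\mathcal F$ is unbounded above. By Theorem~\ref{thm:imcf}, $N$ is exhausted by bounded outward minimizing sets $K_j$. By compactness and lower semicontinuity of the perimeter, $\mathcal F$ has a maximizer $E$ among the subsets of $K_j$. Let $r=r(E)$. As $j\to+\infty$ we have $\mathcal F(E)\to+\infty$, hence $r\to+\infty$ by \eqref{eq:isoN}.

Let $G\Subset N$. Comparing $E$ with $G\cap K_j$ and using \eqref{eq:cut}, we obtain
\begin{equation}\label{eq:compare}
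\phi(|\partial E|)-\phi(|\partial G|)\le|E|-|G\cap K_j|\le|E\smallsetminus G|.
\end{equation}
In particular $|\partial E|\le|\partial G|+\frac2m|E\smallsetminus G|$, so $E$ is regular and outward minimizing. Now let $G\subseteq E$ be the image of $E$ under the flow of a smooth vector field with inward normal speed $f>0$. Differentiating \eqref{eq:compare} gives $\phi'(|\partial E|)\int_{\partial E}Hf\le\int_{\partial E}f$. Such $f$ are dense among the nonnegative continuous functions, and therefore
\begin{equation}\label{eq:H}
0\le H\le\frac2{r+m}\qquad\text{almost everywhere on }\partial E.
\end{equation}

Let $D_k$ be the components of $E$, let $D$ be one of largest perimeter, and set $s=r(D)\le r$. For large $j$ we have $\mathcal F(E)\ge0$, so \eqref{eq:isoN} yields
\[
\frac{4\pi}3r^3\le\sum_k|D_k|\le C\sum_k|\partial D_k|^{3/2}\le C|\partial D|^{1/2}|\partial E|.
\]
Thus $s\ge\theta r$ for some $\theta\in(0,1)$ independent of $j$. The set $D$ is outward minimizing, as one sees by comparing $E$ with $G\cup(E\smallsetminus D)$ for $G\supseteq D$. By \eqref{eq:H},
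\[
\mu(D)\ge h(s),\qquad\text{where}\quad h(x)=\frac x2\Big(1-\frac{x^2}{(r+m)^2}\Big).
\]
The function $h$ is concave on $[\theta r,r]$, so $h(s)\ge\min\{h(\theta r),h(r)\}$. As $j\to+\infty$, we have $h(\theta r)\to+\infty$ and $h(r)\to m$. Hence $\mu(D)>m_0$ for large $j$.
\end{proof}

To carry this bound to infinity with \eqref{eq:geroch}, we need level sets that are connected and avoid $W$. Both points rely on the following familiar property of obstacle problems (compare \cite[Theorem 1.3 and (1.15)]{HI01}).

\begin{lemma}\label{lem:obstacle}
Let $O_1,O_2\subseteq U$ be regular in an open set $U$. Suppose that $F\supseteq O_1\cup O_2$ minimizes the perimeter under compactly supported changes in $U$ that preserve this inclusion. Then $F$ is regular in $U$. At almost every point of $\partial F\cap U$, either $H_F=0$, or the point lies on some $\partial O_i$ and $0<H_F=H_{O_i}$.
\end{lemma}

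\begin{proof}
Let $G\triangle F\Subset B$ for a small ball $B$. Submodularity and the regularity of $O_i$ give
\[
P(G\cup O_i;B)\le P(G;B)+P(O_i;B)-P(G\cap O_i;B)\le P(G;B)+\Lambda|O_i\smallsetminus G|.
\]
Applying this twice, we find $P(F;B)\le P(G\cup O_1\cup O_2;B)\le P(G;B)+\Lambda|F\smallsetminus G|$, so $F$ is regular. Outward variations are allowed, hence $H_F\ge0$. Away from $\partial O_1\cup\partial O_2$ all variations are allowed, hence $H_F=0$ there. At a point of $\partial F\cap\partial O_i$ the outer normals agree, and the two boundaries are $W^{2,2}$ graphs over the same plane. The derivatives of two such functions, up to second order, agree almost everywhere on their coincidence set. Hence $H_F=H_{O_i}$ almost everywhere on $\partial F\cap\partial O_i$.
\end{proof}

The absence of minimal surfaces enters only through the next lemma, a classical barrier argument in the spirit of \cite[Section 4]{HI01}.

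\begin{lemma}\label{lem:connected}
Let $E\Subset N$ be connected and regular, with $H\ge0$ and $\partial E\cap W=\varnothing$. Then $\partial E$ is connected.
\end{lemma}

\begin{proof}
Suppose not, and let $U$ be the open $\delta$-neighborhood of $E$. For small $\delta$ we have $U\smallsetminus\overline E=C_1\cup C_2$, where $C_1,C_2$ are nonempty and open, and $\overline{C_1},\overline{C_2},W$ are pairwise disjoint. Each $C_i$ is regular in $U$, with mean curvature $-H_E\le0$. Let $F$ minimize $P(\,\cdot\,;U)$ subject to
\[
C_1\cup(W\cap U)\subseteq F\subseteq U\smallsetminus C_2.
\]
Apply Lemma~\ref{lem:obstacle} to $F$ in $U\smallsetminus\overline{C_2}$, and to its complement in $U\smallsetminus(\overline{C_1}\cup W)$. No obstacle has positive mean curvature, so $S=\partial F\cap U$ has $H=0$ and is smooth. It is a closed minimal surface contained in $\overline E\cap M$, hence $S\subseteq\partial M$. On the other hand, $U\smallsetminus W$ is connected, because $U$ and each $\partial W_i$ are. A path from $C_1\subseteq F$ to $C_2\subseteq U\smallsetminus F$ inside $U\smallsetminus W$ then misses $S$, which is absurd.
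\end{proof}

We now enclose $W$, using the jumps over the horizon introduced in \cite[Section 6]{HI01}.

\begin{lemma}\label{lem:flow}
For every real $m<\miso$ there is a connected smooth open set $E_0$, with $W\subset E_0\Subset N$, whose flow satisfies $\mu(E_t)>m$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Consider first any flow as in Theorem~\ref{thm:imcf}, and set $\tau=\inf_{W\smallsetminus E_0}u\in[0,+\infty]$. For $0<s<\tau$ the surface $\partial E_s\subseteq\{u=s\}$ misses $W$. Thus $\mathrm{Sc}\ge0$ on it, and $\chi(\partial E_s)\le2$ by Lemma~\ref{lem:connected}. Consequently,
\begin{equation}\label{eq:sign}
\text{the integrand in \eqref{eq:geroch} is nonnegative on }(0,\tau).
\end{equation}
It therefore suffices to find $E_0\supset W$ with $\mu(E_0)>m$.

If $m<0$ and $W=\varnothing$, take a small geodesic ball, since $\mu$ tends to $0$ as the ball shrinks. If $m<0$ and $W\ne\varnothing$, replace $m$ by $0$ and note that $\mu(\operatorname{int}W_1)>0$. If $m\ge0$, use Lemma~\ref{lem:key}. We may thus assume that $m\ge0$ and that there are bounded, connected, regular sets $D$ with $\mu(D)>m$. Choose one that meets as many of the $W_i$ as possible.

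Let $F$ have least perimeter among the bounded sets containing $D\cup W$. It exists because, by \eqref{eq:cut}, we can minimize inside a fixed outward minimizing set. Since $\partial W$ is minimal, Lemma~\ref{lem:obstacle} shows that $F$ is regular and $\int_{\partial F}H^2\le\int_{\partial D}H^2$. Let $D'$ be the component of $F$ containing $D$. As $P^*(D')\ge P^*(D)$ and $\mu(D)>0$, we get $\mu(D')\ge\mu(D)>m$. Moreover, each $W_i$ either lies in $\overline{D'}$ or is disjoint from it. Pushing $\partial D'$ slightly outward and mollifying, we approximate it in $C^1\cap W^{2,2}$. This gives a connected smooth set $E_0\supset\overline{D'}$ with $\mu(E_0)>m$, which contains every $W_i$ that $D$ meets.

If $W\not\subset E_0$, then $\tau<+\infty$. By \eqref{eq:geroch} and \eqref{eq:sign}, we have $\mu(E_t)>m$ for some $t>\tau$. But $E_t$ meets more of the $W_i$ than $D$ does, against the choice of $D$. Hence $W\subset E_0$.
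\end{proof}

It remains to estimate volume and capacity along this flow. The volume bound follows the idea of \cite{BC14,Shi16,BFM25}, and testing the capacity with a function of the flow is the idea of \cite{BM08,Xia16}. Since only the first correction to the Euclidean value matters, the Euclidean profile suffices as a test function.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix a real $m<\miso$ and take the flow given by Lemma~\ref{lem:flow}. Set $\rho=r_0e^{u/2}$, where $4\pi r_0^2=P^*(E_0)$. For $s>r_0$, the sets $\Omega_s=\{\rho<s\}\cap M$ exhaust $M$ and satisfy $|\partial\Omega_s|=4\pi s^2$. For almost every $s$ we have $|\nabla\rho|=sH/2>0$ almost everywhere on $\partial\Omega_s$, so the bound on $\mu$ gives
\[
\int_{\partial\Omega_s}|\nabla\rho|^2\le4\pi s^2\Big(1-\frac{2m}s\Big).
\]
For $x>0$ we have the tangent line inequalities $x^{-1}\ge1-\frac12(x^2-1)$ and, because $0<p-1<2$, also $x^{p-1}\le1+\frac{p-1}2(x^2-1)$. Therefore
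\begin{equation}\label{eq:two}
\int_{\partial\Omega_s}|\nabla\rho|^{-1}\ge4\pi s^2\Big(1+\frac ms\Big),\qquad
\int_{\partial\Omega_s}|\nabla\rho|^{p-1}\le4\pi s^2\Big(1-\frac{(p-1)m}s\Big).
\end{equation}
By the coarea formula, the first inequality gives $|\Omega_R|\ge\frac{4\pi}3R^3+2\pi mR^2-C$ for $R>r_0$.

The function $\varphi=\min\{1,(R/\rho)^a\}$ is locally Lipschitz, equals $1$ on $\Omega_R$, and vanishes at infinity. After truncation and mollification, it can be used to test the capacity. The coarea formula and the second inequality in \eqref{eq:two} give
\[
\capa_p(\partial\Omega_R)\le\frac{a^{1-p}}{4\pi}\int_M|\nabla\varphi|^p
\le aR^{ap}\int_R^\infty s^{-a-1}\Big(1-\frac{(p-1)m}s\Big)\dd s
=R^{3-p}\Big(1-\frac{(3-p)(p-1)m}{2R}\Big).
\]
In terms of radii, as $R\to+\infty$,
\[
v(\Omega_R)\ge R+\frac m2+o(1),\qquad r_p(\Omega_R)\le R-\frac{(p-1)m}2+o(1).
\]
By \eqref{eq:def} and \eqref{eq:Q}, we obtain $\mcap p\ge\liminf_{R\to+\infty}\mcap p(\Omega_R)\ge m$. Since $m<\miso$ is arbitrary, the proposition follows.
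\end{proof}

\section{Concluding remarks}

The counterpart of Proposition~\ref{prop:upper} in \cite{Ben25} assumes that $p$-capacitary potentials exist and vanish at infinity, and the last section of that paper leaves open whether this is needed. The proof above shows that infinite volume is enough.

Lemma~\ref{lem:key} uses neither the sign of the scalar curvature nor the assumption on minimal surfaces. It does use \eqref{eq:iso} for more than the existence of the flow, namely to find a component that carries a fixed fraction of the perimeter. This suggests a variant of the last question in \cite{Ben25}.

\begin{question}
Does Lemma~\ref{lem:key} remain true if \eqref{eq:iso} is replaced by the existence of a proper weak IMCF?
\end{question}

\end{document}
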